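\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Geodesic Planarity and Bi-Monotonicity\\ on Every Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that every planar graph with $n$ vertices has a plane drawing on
every set of $n$ points such that each edge is at most twice as long as the
distance between its endpoints.

This follows from an exact result about geodesic drawings, in which the
directions of each edge stay between two adjacent directions of a given set~$S$.
Klemz and Rote proved that deciding the existence of such drawings is
$\mathcal{NP}$-hard for symmetric sets with $|S|\ge4$ if every vertex has a
prescribed position. We prescribe only the set of positions. For $|S|=3$,
every plane graph has a geodesic drawing on every point set of the right size
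in general position. This fails for every~$S$ with $|S|\ge 4$. For the four
axis directions it remains true for all plane graphs without filled triangles:
they have bi-monotone drawings on every such point set.

Our tool is a matching theorem for two planar point sets. It contains the
monotonicity of least-squares matchings and a theorem of Gaetz and Gao on
permutations as special cases.
\end{abstract}

\section{Introduction}

In this paper we study how close to shortest paths the edges of a plane drawing
can be if the vertices have to occupy a given point set. We first survey the
related drawing problems and then introduce the tool that we apply to them.

Graphs are simple, drawings are free of crossings, and edges are polygonal arcs.
A drawing of a \emph{plane} graph has to respect the given embedding, including
the outer face. A drawing is \emph{on} a point set~$Q$ if it maps the vertices
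bijectively to~$Q$. The bijection is not prescribed.

\textbf{Point-Set Embeddings:}
The graphs that have a straight-line drawing on every set of $n$ points with no
three on a line are precisely the outerplanar graphs on $n$
vertices~\cite{GMPP}. For a given planar graph and a given point set, the
question is $\mathcal{NP}$-complete~\cite{Cabello}. Even a specially designed
point set needs $(1.293-o(1))n$ points to accommodate all planar graphs with $n$
vertices~\cite{SSS}; sets of almost linear size were found very
recently~\cite{Gordon}. With two bends per edge, every planar graph can be drawn
on every point set~\cite{KW}, but the edges may take long detours.

The \emph{stretch} of an edge is its length divided by the distance of its
endpoints. An edge has \emph{width} at most~$\omega$ if the directions of its
segments, traversed from one end to the other, lie in an angular interval of
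size~$\omega$, cf.~\cite{BBCKLV}. For $\omega<180^\circ$, projection to the
bisector of this interval shows that the stretch is at most $1/\cos(\omega/2)$.
If the position of every vertex is prescribed, then plane drawings always
exist~\cite{PW}, but their stretch cannot be bounded, see~\cite{CHKL}. To our
knowledge, no constant bound was known when the bijection is free.

\textbf{Geodesic Planarity:}
A \emph{direction set}~$S$ is a finite set of directions in which any two
cyclically adjacent ones enclose an angle of less than~$180^\circ$. The closed
cones spanned by adjacent directions are the \emph{wedges} of~$S$. A drawing is
\emph{$S$-geodesic} if for every edge, traversed from a suitable endpoint, the
directions of all segments lie in a single wedge. Such an edge is a shortest path
for a polygonal distance function whose unit ball has its corners in the
directions of~$S$. A point set is in \emph{general position} for~$S$ if no two of
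its points span a line with a direction from~$S$.

Katz, Krug, Rutter and Wolff~\cite{KKRW} introduced geodesic drawings for the
four axis directions. Klemz and Rote~\cite{KR} showed, by a reduction from
\textsc{Ordered Level Planarity}, that the problem with prescribed positions is
$\mathcal{NP}$-hard for every symmetric~$S$ with $|S|\ge4$, even for matchings in
general position. These papers use only the two bounding directions of a wedge,
which limits the vertex degrees. We admit the whole wedge, since we treat
arbitrary degrees. Outside arbitrarily small neighborhoods of the vertices, our
edges can be replaced by staircases with the two bounding directions. Without
prescribed positions, geodesic drawings on arbitrary point sets have mainly been
studied for trees, with additional points and with restrictions on the
bends~\cite{DFFGK,BBHL}.

\textbf{Bi-Monotonicity:}
A drawing is \emph{bi-monotone} if all edges are monotone in both coordinates.
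These are the geodesic drawings for the Manhattan metric. Fulek, Pelsmajer,
Schaefer and \v Stefankovi\v c~\cite{FPSS} asked for the complexity of the problem
with prescribed positions, and it is again $\mathcal{NP}$-hard even for
matchings~\cite{KR}.

\textbf{A Common Tool -- Monotone Matchings:}
A \emph{compass} is a non-decreasing function~$\varphi$ on angles with
$\varphi(\theta+180^\circ)=\varphi(\theta)+180^\circ$. For a vector $z\ne0$ with
angle~$\theta$ we write $\varphi(z)$ for the unit vector with
angle~$\varphi(\theta)$. Our main examples round a direction to one of six or
four values:
\[
\varphi_6(\theta)=60^\circ\lfloor\theta/60^\circ\rfloor+30^\circ,\qquad
\varphi_4(\theta)=90^\circ\lfloor\theta/90^\circ+1/2\rfloor .
\]
A bijection $\pi\colon P\to Q$ between planar point sets is
\emph{$\varphi$-monotone} if
\[
\ip{\varphi(p'-p)}{\pi(p')-\pi(p)}\ge0\qquad\text{for all distinct }p,p'\in P.
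\]

If $\varphi$ is the identity, a matching that minimizes the sum of squared
distances is $\varphi$-monotone. Such matchings are induced by power
diagrams~\cite{AHA}. The existence of $\varphi_4$-monotone matchings is a
geometric restatement of the surjectivity theorem of Gaetz and Gao~\cite{GG},
which implies Sidorenko's inequality for linear extensions. It is closely related
to Felsner's theorem that every floorplan can be mapped onto every generic point
set~\cite{Felsner}. To draw arbitrary planar graphs we need~$\varphi_6$, which
these results do not cover.

\textbf{Main results:}
In Section~\ref{sec:matching} we treat all compasses at once.

\begin{theorem}\label{thm:matching}
Let $P$ and $Q$ be sets of $n$ points in the plane, with no three points of~$P$
on a line. For every compass~$\varphi$ there is a $\varphi$-monotone bijection
from~$P$ to~$Q$.
\end{theorem}

In Section~\ref{sec:drawings} we use these matchings to move a suitable
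straight-line drawing onto the given points. This yields our main result.

\begin{theorem}\label{thm:three}
Let $S$ be a direction set with $|S|=3$. Every plane graph with $n$ vertices has
an $S$-geodesic drawing on every set of $n$ points in general position for~$S$.
\end{theorem}

A triangle of a plane graph is \emph{filled} if there is a vertex in its
interior. Embeddings without filled triangles exist, for example, for all
triangle-free planar graphs and for all 4-connected planar graphs other than
triangulations.

\begin{theorem}\label{thm:four}
Every plane graph with $n$ vertices and without filled triangles has a
bi-monotone drawing on every set of $n$ points with distinct $x$-coordinates and
distinct $y$-coordinates.
\end{theorem}

Three or four equally spaced directions can be rotated so that a given point set
is in general position. Hence, the following statement needs no assumption on the
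points.

\begin{corollary}\label{cor:stretch}
Every plane graph with $n$ vertices has a drawing on every set of $n$ points in
which all edges have width at most~$120^\circ$ and stretch at most~$2$. Without
filled triangles, width~$90^\circ$ and stretch~$\sqrt2$ suffice.
\end{corollary}

In Appendix~\ref{app:lower} we show that the number of directions in
Theorem~\ref{thm:three} and both widths in Corollary~\ref{cor:stretch} are
optimal, and that filled triangles are a serious obstacle in
Theorem~\ref{thm:four}.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $|S|\ge4$ and $\omega<120^\circ$. For large~$n$, no triangulation
has an $S$-geodesic drawing or a drawing of width~$\omega$ on the vertices of a
regular $n$-gon. For $\omega<90^\circ$ and large~$n$, the graph $K_{2,n-2}$ has no
drawing of width~$\omega$ on these points.
\item[(b)] Every drawing of $K_4$ on the corners of a square has an edge of
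stretch at least~$\sqrt2$.
\item[(c)] Let $N$ be minimal such that every planar graph with $n$ vertices has
a bi-monotone drawing on a subset of every set of $N$ points in general position.
Then $N=\Theta(n^2)$.
\end{enumerate}
\end{theorem}

The optimal stretch for all planar graphs thus lies between $\sqrt2$ and~$2$; we
do not determine it. We do not bound the number of bends by a constant. Our proof
of Theorem~\ref{thm:matching} is topological, and we leave open whether the
bijection can be found in polynomial time.

\section{Geodesic Planarity and Bi-Monotonicity}
\label{sec:drawings}

In this section we derive Theorems~\ref{thm:three} and~\ref{thm:four} from
Theorem~\ref{thm:matching}. We proceed in three steps. In Step~(i) we move a
straight-line drawing onto the given points and determine the homotopy classes of
its edges. In Step~(ii) we show that it suffices to improve each edge separately
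within its class. In Step~(iii) we choose the initial drawing so that every class
contains a geodesic.

Homotopies of arcs keep the endpoints fixed and the interior away from all
vertices. For a linear function~$\psi$, an arc is \emph{$\psi$-monotone} if $\psi$
is strictly monotone along it.

\textbf{Step (i), moving the vertices:}
Let $\varphi\in\{\varphi_4,\varphi_6\}$. Consider a straight-line drawing of a
plane graph~$G$ with vertex positions~$p_v$, no three on a line. Let $Q$ be a set
of equally many points such that no difference of two of them is perpendicular to
a value of~$\varphi$. Theorem~\ref{thm:matching} assigns the points $q_v\in Q$ to
the vertices such that $\ip{\varphi(p_w-p_v)}{q_w-q_v}>0$ for $v\ne w$. We set
$z_v(t)=(1-t)p_v+tq_v$. Since $\varphi$ changes angles by less than~$90^\circ$,
\begin{equation}\label{eq:motion}
\ip{\varphi(p_w-p_v)}{z_w(t)-z_v(t)}>0\qquad\text{for all }v\ne w,\ t\in[0,1].
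\end{equation}

Consider an edge $e=(v,u)$, oriented arbitrarily. When we discuss~$e$, we rotate
the plane so that $\varphi(p_u-p_v)$ points upward, and we denote the height
by~$y$. By~\eqref{eq:motion}, $u$ is higher than~$v$ at all times. A vertex~$w$ is
\emph{left} or \emph{right} according to the side of the directed line $p_vp_u$
that contains~$p_w$. This does not depend on~$t$. The endpoints $v$ and~$u$ count
as both left and right. The \emph{slab vertices} at time~$t$ are those whose height
lies in the closed interval between the heights of~$v$ and~$u$. A
\emph{separating arc} at time~$t$ is a $y$-monotone arc from $z_v(t)$ to $z_u(t)$
that has all other left slab vertices strictly to its left and all other right
slab vertices strictly to its right.

\begin{lemma}\label{lem:move}
The plane graph $G$ has a drawing with vertex positions~$q_v$ in which every edge
is homotopic to each of its separating arcs at time~$1$.
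\end{lemma}

\begin{proof}
By~\eqref{eq:motion}, no two vertices collide. Hence the motion extends to an
isotopy of the plane by piecewise linear homeomorphisms~$H_t$, where $H_0$ is the
identity and $H_t(p_v)=z_v(t)$. We apply $H_1$ to the initial drawing.

Fix an edge $(v,u)$ and let $\theta$ be the angle of $p_u-p_v$. Let $\ell$ be a
left vertex and $r\ne\ell$ a right vertex. The angle of $p_\ell-p_r$ lies in
$[\theta,\theta+180^\circ]$, so its image under~$\varphi$ lies in
$[\varphi(\theta),\varphi(\theta)+180^\circ]$. Thus $\varphi(p_\ell-p_r)$ has no
component to the right. By~\eqref{eq:motion}, whenever $\ell$ and~$r$ have the same
height, $\ell$ lies to the left of~$r$. Consequently, separating arcs exist at all
times.

Two separating arcs at the same time are homotopic by horizontal interpolation.
Moreover, a separating arc at time~$t$ remains separating at all nearby times if
we move it by the affine map that follows its endpoints and preserves horizontal
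vectors. Therefore, the homotopy class of the preimage of a separating arc
under~$H_t$ is locally constant in~$t$, and hence constant. At time~$0$ the
straight edge itself is separating. \qed
\end{proof}

\textbf{Step (ii), tightening the edges:}
The next lemma is a version of the familiar fact that pulling paths taut keeps
them non-crossing and optimizes them in all directions at once, cf.~\cite{HS}. We
give a direct proof in Appendix~\ref{app:tight}.

\begin{lemma}\label{lem:tight}
Let $\Gamma$ be a drawing and let $\Psi$ be a finite set of linear functions, each
injective on the vertices. There is a drawing with the same vertex positions and
the same embedding in which, for every $\psi\in\Psi$, every edge that is homotopic
in~$\Gamma$ to a $\psi$-monotone arc is $\psi$-monotone.
\end{lemma}

From now on, slab vertices and separating arcs refer to time~$1$. For a linear
function~$\psi$ we write $\psi_w=\psi(p_w)$ and $\psi'_w=\psi(q_w)$. Fix an edge
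$(v,u)$, and let $\psi$ be injective on~$Q$ and increasing from left to right along
horizontal lines. A \emph{$\psi$-obstacle} is a pair of a left slab vertex~$\ell$
and a right slab vertex~$r$ with $y'_\ell<y'_r$ and $\psi'_\ell>\psi'_r$.

\begin{lemma}\label{lem:stairs}
If there is no $\psi$-obstacle, then there is a separating arc along which both
$y$ and~$\psi$ strictly increase.
\end{lemma}

\begin{proof}
For every slab vertex $w\ne v,u$ we place a bend at height~$y'_w$ with
$\psi$-value
\[
\max\{\psi'_\ell\mid \ell\text{ is a left slab vertex with }y'_\ell\le y'_w\}
+\varepsilon\,(y'_w-y'_v).
\]
These values strictly increase with the height. They exceed $\psi'_v$, and the
value for a left vertex~$w$ exceeds~$\psi'_w$. As there is no obstacle, we have
$\psi'_v<\psi'_u$, and for small $\varepsilon>0$ all values are less than~$\psi'_u$
and the value for a right vertex~$w$ is less than~$\psi'_w$. We connect $q_v$, the
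bends and $q_u$ in the order of their heights. \qed
\end{proof}

\textbf{Step (iii), the initial drawing:}
We use two linear functions $\alpha$ and~$\beta$. They are the scalar products
with the unit vectors at angles $150^\circ$ and $30^\circ$ in the case
of~$\varphi_6$, and at angles $135^\circ$ and $45^\circ$ in the case
of~$\varphi_4$. The initial drawing will be such that they are injective on its
vertices. We say that $w$ is \emph{north} of~$s$ if $\alpha_w>\alpha_s$ and
$\beta_w>\beta_s$, and \emph{west} of~$s$ if $\alpha_w>\alpha_s$ and
$\beta_w<\beta_s$. The converse relations are \emph{south} and \emph{east}. All
four refer to the initial drawing. For both compasses, \eqref{eq:motion} gives
\begin{equation}\label{eq:north}
w\text{ north of }s\quad\Longrightarrow\quad y'_w>y'_s .
\end{equation}

Consider an edge $(v,u)$ with $u$ north of~$v$. A left slab vertex is \emph{low}
if it is $v$ or west of~$v$, and \emph{high} if it is $u$ or west of~$u$. For right
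slab vertices we use the same terms with east in place of west. A vertex may be
both low and high.

\begin{lemma}\label{lem:lowhigh}
Let $u$ be north of~$v$, and assume that no vertex is both north of~$v$ and south
of~$u$. Let $\ell$ be a left and $r$ a right slab vertex such that $y'_\ell<y'_r$
and $\ell$ is not west of~$r$. Then $\ell$ is low, and $r$ is high and north
of~$v$.
\end{lemma}

\begin{proof}
Every vector that points east points to the right side of the line $p_vp_u$.
Hence no left vertex is east of a right vertex. In particular, a left slab vertex
$w\ne v,u$ is east of neither $v$ nor~$u$. By~\eqref{eq:north}, it is neither south
of~$v$ nor north of~$u$. So it is north or west of~$v$, and south or west of~$u$.
By assumption, it is west of at least one of them. Thus every left slab vertex~$w$
is low or high and has $\alpha_w\ge\alpha_v$. By symmetry, every right slab vertex
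$w\ne v,u$ is north or east of~$v$, south or east of~$u$, and low or high. In
particular, every right slab vertex has $\alpha_w\le\alpha_u$.

The vertex~$\ell$ is neither east nor west of~$r$, and by~\eqref{eq:north} it is
not north of~$r$. So it is south of~$r$, and
$\alpha_v\le\alpha_\ell<\alpha_r\le\alpha_u$. Therefore $\ell$ is not high and $r$
is not low. The claim follows. \qed
\end{proof}

We begin with the simpler of the two applications.

\begin{proof}[of Theorem~\ref{thm:four}]
Biedl, Bretscher and Meijer~\cite{BBM} proved that every plane graph without
filled triangles has a plane straight-line drawing in which, for each edge, the
closed axis-parallel rectangle spanned by its endpoints contains no other vertex.
This property is stable under small perturbations. We perturb the vertices into
generic position, rotate the drawing by~$45^\circ$, and apply Step~(i)
with~$\varphi_4$.

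Consider an edge $(v,u)$. After a rotation by a multiple of~$90^\circ$ and possibly
a reflection, $u$ is north of~$v$ and $x'_v<x'_u$. The empty rectangle is the
hypothesis of Lemma~\ref{lem:lowhigh}. By~\eqref{eq:motion}, if $w$ is west of~$s$
then $x'_w<x'_s$. Suppose that $(\ell,r)$ is an $x$-obstacle. Then $\ell$ is not
west of~$r$, so $\ell$ is low and $r$ is high. This gives
$x'_\ell\le x'_v<x'_u\le x'_r$, a contradiction.

By Lemmas~\ref{lem:move} and~\ref{lem:stairs}, there is a drawing on~$Q$ in which
every edge is homotopic to a bi-monotone arc. We apply Lemma~\ref{lem:tight} with
$\Psi=\{x,y\}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:three}]
After an orientation-preserving linear transformation, $S$ consists of the
directions $0^\circ$, $120^\circ$ and $240^\circ$. We may assume that $n\ge3$ and,
by adding edges, that $G$ is a triangulation. We use~$\varphi_6$. General position
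for~$S$ is exactly the assumption on~$Q$ in Step~(i).

Schnyder~\cite{Schnyder} proved that every plane triangulation has a straight-line
drawing with the following property: for every edge and every other vertex~$w$, one
of the three barycentric coordinates is strictly larger at~$w$ than at both
endpoints of the edge. Since $y=\alpha+\beta$, we can place this drawing so that
the barycentric coordinates are $y$, $-\alpha$ and $-\beta$, up to an additive
constant. We perturb the vertices into generic position, which preserves the
property, and apply Step~(i).

Every edge can be oriented as $(v,u)$ such that exactly one barycentric coordinate
increases from $p_v$ to~$p_u$. Rotations by multiples of~$120^\circ$ preserve $S$
and~$\varphi_6$ and permute the three coordinates cyclically. Hence we may assume
that this coordinate is~$y$, that is, $u$ is north of~$v$. Schnyder's property now
says:
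\begin{equation}\label{eq:empty}
\text{every vertex }w\ne u\text{ north of }v\text{ has }y_w>y_u .
\end{equation}
In particular, Lemma~\ref{lem:lowhigh} applies. A vector that points west is
rounded to $150^\circ$ or $210^\circ$, so \eqref{eq:motion} gives
\begin{equation}\label{eq:west}
w\text{ west of }s\quad\Longrightarrow\quad
\alpha'_w>\alpha'_s\ \text{ or }\ \beta'_w<\beta'_s .
\end{equation}

We claim that there is a separating arc along which $\beta$ strictly increases, or
one along which $\alpha$ strictly increases. Suppose that neither exists.

By Lemma~\ref{lem:stairs} there is a $\beta$-obstacle $(\ell,r)$. From
$y'_\ell<y'_r$ and $\beta'_\ell>\beta'_r$ we get $\alpha'_\ell<\alpha'_r$.
By~\eqref{eq:west}, $\ell$ is not west of~$r$. Hence $\ell$ is low, and $r$ is high
and north of~$v$. If $r\ne u$, then $r$ is east of~$u$, and $y_r>y_u$
by~\eqref{eq:empty}. So the angle of $p_r-p_u$ lies between $0^\circ$
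and~$60^\circ$ and is rounded to~$30^\circ$. In either case $\beta'_r\ge\beta'_u$,
and therefore $\beta'_\ell>\beta'_u$. Since $y'_\ell<y'_u$, we have found a low left
vertex~$\ell$ with
\[
\beta'_\ell>\beta'_u\quad\text{and}\quad\alpha'_\ell<\alpha'_u .
\]
The reflection at a vertical line exchanges $\alpha$ with~$\beta$ and left with
right. Hence there is also a low right vertex~$s$ with
\[
\alpha'_s>\alpha'_u\quad\text{and}\quad\beta'_s<\beta'_u .
\]
Thus $\alpha'_\ell<\alpha'_s$ and $\beta'_\ell>\beta'_s$, and in particular
$\ell\ne s$. But $\ell$ is $v$ or west of~$v$, and $s$ is $v$ or east of~$v$. So
$\ell$ is west of~$s$. This contradicts~\eqref{eq:west} and proves the claim.

We apply Lemma~\ref{lem:move} and then Lemma~\ref{lem:tight} with
$\Psi=\{y,\alpha,\beta\}$. In the resulting drawing, $y$ and one of $\beta,\alpha$
increase along the edge from $v$ to~$u$. In the first case, all its directions lie
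between $0^\circ$ and~$120^\circ$. In the second case they lie between $60^\circ$
and~$180^\circ$, and hence between $240^\circ$ and~$360^\circ$ if we traverse the
edge from~$u$. Both intervals are wedges of~$S$. \qed
\end{proof}

\section{Monotone Matchings}
\label{sec:matching}

To prove Theorem~\ref{thm:matching} we partition the plane into one cell for each
point of~$P$, such that any two cells are separated by a line with the normal that
$\varphi$ prescribes. We then spread each point of~$Q$ over a small disk and
balance the masses of the cells. This plan is modeled on power
diagrams~\cite{AHA} and on Felsner's proof for floorplans~\cite{Felsner}. For a
general compass we have no cost function that defines the cells. Instead, we insert
them one at a time and show that each insertion has exactly one degree of freedom.

\textbf{Preparations:}
We may assume that $\varphi$ is continuous and strictly increasing. Indeed, we can
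evaluate $(1-\varepsilon)\varphi(\theta)+\varepsilon\theta$ at the angles spanned
by~$P$ and interpolate linearly. If the theorem holds for these compasses, then one
of the finitely many bijections works for arbitrarily small~$\varepsilon$, and this
bijection is $\varphi$-monotone.

Let $P=\{p_1,\dots,p_n\}$ and $a_{ij}=\varphi(p_j-p_i)$. The preimage of a
half-circle under~$\varphi$ is now a half-circle. Hence, for every vector $g\ne0$
there is a linear function~$L_g$ with
\begin{equation}\label{eq:order}
\operatorname{sign}\ip{a_{ij}}{g}=\operatorname{sign}\bigl(L_g(p_j)-L_g(p_i)\bigr)
\qquad\text{for all }i\ne j.
\end{equation}
We choose coordinates in which no $a_{ij}$ is horizontal. By~\eqref{eq:order}, we
can number the points such that $a_{ij}$ points into the upper half-plane whenever
$i<j$. Let $\sigma_{ij}$ be the slope of the lines perpendicular to~$a_{ij}$. For
$i<k$ and a vector~$g$ that points to the right with slope~$\sigma$,
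equation~\eqref{eq:order} becomes
\begin{equation}\label{eq:slope}
\operatorname{sign}(\sigma-\sigma_{ik})
=\operatorname{sign}\bigl(L_g(p_k)-L_g(p_i)\bigr).
\end{equation}
The slopes $\sigma_{1k},\dots,\sigma_{k-1,k}$ are distinct, because no three points
of~$P$ are collinear.

\textbf{Cells:}
Let $f_1=-\infty$ and let $f_2,\dots,f_k\colon\mathbb R\to\mathbb R$ be continuous.
The \emph{cells} of this sequence are the open, possibly empty sets
\[
C_j=\{(x,y)\mid y>f_j(x),\text{ and }y<f_i(x)\text{ for all }j<i\le k\},
\qquad j=1,\dots,k.
\]
Every point that lies on none of the graphs of the functions belongs to exactly one
cell. So the closures $\overline{C_j}$ cover the plane. The sequence is
\emph{admissible} if $\ip{a_{ij}}{z'-z}\ge0$ for all $i\ne j$, $z\in C_i$ and
$z'\in C_j$. This inequality extends to the closures. By~\eqref{eq:order},
admissibility therefore means that for all $i,j$ and $g\ne0$,
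\begin{equation}\label{eq:adm}
z\in\overline{C_i}\ \text{ and }\ z+g\in\overline{C_j}
\quad\Longrightarrow\quad L_g(p_i)\le L_g(p_j).
\end{equation}
The following lemma is the core of the proof.

\begin{lemma}\label{lem:insert}
Let $2\le k\le n$, let $f_1,\dots,f_{k-1}$ be admissible and let $h\in\mathbb R$.
There is exactly one continuous function~$f_k$ with $f_k(0)=h$ such that
$f_1,\dots,f_k$ is admissible. It is piecewise linear, and its slopes are among the
$\sigma_{ik}$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_{k-1}$ be the old cells, and for a point~$z$ let
$J(z)=\{i\mid z\in\overline{C_i}\}$. Note that $J(z')\subseteq J(z)$ for all $z'$
close to~$z$. Given~$f_k$, we denote the new cells by $D_1,\dots,D_k$. Thus $D_k$
is the region above the graph of~$f_k$, and for $j<k$ the cell $D_j$ is the part
of~$C_j$ below the graph.

\textbf{Existence:}
We trace the graph from $(0,h)$ to the right. At the current point~$z$ we choose
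$i\in J(z)$ with the largest slope~$\sigma_{ik}$ and move in the direction
$g=(1,\sigma_{ik})$. By~\eqref{eq:slope}, $L_g(p_i)=L_g(p_k)$. If a point
$z+\lambda g$ with $\lambda>0$ lies in $\overline{C_j}$ for some $j\ne i$, then
$L_g(p_j)\ge L_g(p_i)=L_g(p_k)$ by~\eqref{eq:adm}. By~\eqref{eq:slope}, and since
the slopes are distinct, this implies $\sigma_{jk}>\sigma_{ik}$, and hence
$j\notin J(z)$. So an initial part of the open ray meets no closed cell other
than~$\overline{C_i}$. We follow the ray up to the first point in another closed
cell, if there is one, and repeat. The slope strictly increases each time, so there
are finitely many steps.

To the left of $(0,h)$ we proceed symmetrically, always choosing the smallest slope.
We obtain a convex piecewise linear function~$f_k$. Each of its pieces lies in some
$\overline{C_i}$ and has slope~$\sigma_{ik}$.

The old cells have only become smaller. It remains to check the inequality for
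$z\in D_j$ with $j<k$ and $z+g\in D_k$. The segment between these points meets the
graph of~$f_k$ in a piece that lies in $\overline{C_i}$ and has
slope~$\sigma_{ik}$, for some~$i$. By~\eqref{eq:adm}, $L_g(p_j)\le L_g(p_i)$. By
convexity, $z+g$ lies above the line through this piece. Hence $\ip{a_{ik}}{g}>0$,
that is, $L_g(p_i)<L_g(p_k)$. Together we get $\ip{a_{jk}}{g}>0$.

\textbf{Uniqueness:}
Let $f_k$ be any continuous admissible extension, and let $z$ be a point of its
graph. Consider a point $z+g$ of the graph slightly to the right of~$z$. It lies in
$\overline{D_j}$ for some $j<k$. If $g$ is short enough, then also
$z\in\overline{D_j}$, and in particular $j\in J(z)$. Both points lie in
$\overline{D_k}$ as well. Admissibility of the new sequence gives
$L_g(p_j)=L_g(p_k)$, so $g$ has slope~$\sigma_{jk}$. For every $i\in J(z)$,
admissibility of the old sequence gives $L_g(p_i)\le L_g(p_j)=L_g(p_k)$, so
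$\sigma_{ik}\le\sigma_{jk}$.

Thus, immediately to the right of~$z$, the function is linear with slope
$\max_{i\in J(z)}\sigma_{ik}$. Symmetrically, immediately to the left it is linear
with slope $\min_{i\in J(z)}\sigma_{ik}$. The set on which two admissible extensions
agree is therefore open. It is also closed and contains~$0$, so it
is~$\mathbb R$. \qed
\end{proof}

By Lemma~\ref{lem:insert}, every vector $h=(h_2,\dots,h_n)$ determines a unique
sequence $f_1,\dots,f_n$ with $f_k(0)=h_k$ all of whose prefixes are admissible. We
denote its cells by $C_1(h),\dots,C_n(h)$. All functions that arise have the
Lipschitz constant $\max|\sigma_{ij}|$.

\begin{lemma}\label{lem:balance}
Let $\mu$ be a measure with a density, with bounded support and with total
mass~$n$. There is a vector~$h$ such that $\mu(C_k(h))=1$ for all~$k$.
\end{lemma}

\begin{proof}
We first show that $m_k(h)=\mu(C_k(h))$ is continuous. Let $h^{(1)},h^{(2)},\dots$
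converge to~$h$. By the Arzel\`a--Ascoli theorem, every subsequence has a further
subsequence along which the associated functions converge locally uniformly. A
point in a cell of the limit eventually lies in the corresponding cell of the
approximating sequences, and the same holds for all prefixes. Hence all prefixes of
the limit are admissible. By uniqueness, the limit is the sequence determined
by~$h$. The graphs of its functions have measure zero, so
$m_k(h^{(i)})\to m_k(h)$ by dominated convergence.

For $k=2,\dots,n$ let
\[
F_k(h)=m_1(h)+\dots+m_{k-1}(h)-(k-1)\,m_k(h).
\]
Let $M$ be large. If $h_k=M$, then the graph of~$f_k$ passes above the support
of~$\mu$, by the Lipschitz bound. So $m_k=0$ and $F_k\ge0$. If $h_k=-M$, then it
passes below the support. So $m_1=\dots=m_{k-1}=0$ and $F_k\le0$. The
Poincar\'e--Miranda theorem~\cite{Kulpa} states that continuous functions with
these signs on the opposite facets of the cube $[-M,M]^{n-1}$ have a common zero. At
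this zero all masses are equal, by induction on~$k$, and their sum is~$n$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:matching}]
We distribute a unit mass uniformly over the disk of radius~$\varepsilon$ around
each point of~$Q$, and apply Lemma~\ref{lem:balance} to the sum of these measures.
The masses that the $n$ disks contribute to the $n$ cells form a doubly stochastic
matrix. By Hall's theorem there is a bijection $\pi\colon P\to Q$ such that the disk
around $\pi(p_k)$ meets $C_k(h)$ for every~$k$. Admissibility gives
$\ip{a_{ij}}{\pi(p_j)-\pi(p_i)}\ge-2\varepsilon$ for all $i\ne j$. Some bijection
occurs for arbitrarily small~$\varepsilon$, and this bijection is
$\varphi$-monotone. \qed
\end{proof}

\appendix

\section{Omitted Proof in Section~\ref{sec:drawings}}
\label{app:tight}

\noindent\textbf{Lemma~\ref{lem:tight}.}
\emph{Let $\Gamma$ be a drawing and let $\Psi$ be a finite set of linear functions,
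each injective on the vertices. There is a drawing with the same vertex positions
and the same embedding in which, for every $\psi\in\Psi$, every edge that is
homotopic in~$\Gamma$ to a $\psi$-monotone arc is $\psi$-monotone.}

\begin{proof}
We treat the functions of~$\Psi$ one after the other. All modifications are
isotopies that fix the vertices. Each of them replaces a subarc of an edge by its
chord or perturbs bends slightly. Hence an edge that is monotone for some function
of~$\Psi$ stays so, and it suffices to treat a single function, say the height~$y$.

We draw a horizontal line through every vertex and perturb the bends so that none
lies on a line. The lines cut the edges into \emph{pieces}. A piece is a \emph{cap}
if both its ends lie on the same line. The segment between them is its \emph{base}.
A cap is \emph{empty} if there is no vertex in the relative interior of its base.

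\textbf{Removing empty caps:}
Choose an empty cap with a shortest base. Each line contains only one vertex, so at
least one end of the cap is not a vertex. Any other piece in the region between the
cap and its base would therefore be an empty cap with a shorter base. Hence the
interior of this region and the relative interior of the base are disjoint from the
drawing. We extend the cap slightly along its edge beyond each end that is not a
vertex, and replace the extended arc by its chord. The chord runs close to the base
on the other side of the line. It crosses nothing, since no edge leaves a vertex
horizontally. The number of pieces decreases, so after finitely many steps there is
no empty cap.

\textbf{Straightening:}
We now replace every piece that connects two different lines by a segment, and every
cap by two segments of slopes $\pm\varepsilon$ on the same side of its base. The
pieces that traverse a strip between consecutive lines have the same order on both
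lines. The caps on one side of a line are nested around its vertex, their ends are
distinct, and no traversing piece on that side ends on one of their bases. Hence, for
small~$\varepsilon$, the new drawing is plane and isotopic to the old one.

\textbf{Correctness:}
Each line is split by its vertex into two rays. Record the sequence of rays that an
arc crosses. We reduce it by cancelling two equal consecutive rays, by deleting a
first ray that emanates from the first endpoint, and by deleting a last ray that
emanates from the last endpoint. The reduced sequence is unique, and a homotopy
changes the sequence only by these operations and their inverses. So the reduced
sequence is a homotopy invariant, cf.~\cite{CLMS}.

Each possible reduction corresponds to an empty cap, so the sequences of our edges
are reduced. The sequence of a $y$-monotone arc is reduced as well, and it consists
of one ray of each line strictly between the endpoints. An edge that is homotopic to
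such an arc has the same sequence. It therefore has no caps and is $y$-monotone after
the straightening. \qed
\end{proof}

\section{Lower Bounds}
\label{app:lower}

\begin{proof}[of Theorem~\ref{thm:lower}]
\textbf{(a)}
Consider a drawing on the vertices of a regular $n$-gon whose outer face is bounded
by a $k$-cycle. We traverse this cycle counterclockwise. Suppose that the directions
of its $i$-th edge lie in a closed angular interval~$W_i$ of size less
than~$180^\circ$.

Let $g$ be a generic direction, and consider the corner of the outer polygon that is
extreme in the direction of the right-hand normal of~$g$. At this corner, $g$ is a
positive combination of the incoming and the outgoing direction. If the corner is a
bend, then $g$ lies in some~$W_i$. Otherwise it is one of the $k$ outer vertices.
Since the polygon encloses all points, this vertex is then also extreme in the regular
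$n$-gon, which happens for a $1/n$ fraction of all directions. Hence
$W_1,\dots,W_k$ cover all but a $k/n$ fraction of the directions.

Triangulations have $k=3$, and $K_{2,n-2}$ has $k=4$. This proves the claims on the
width. In an $S$-geodesic drawing of a triangulation, we can take each $W_i$ to be a
wedge of~$S$ or the opposite of one. If two of them are equal or opposite, then their
union misses two opposite directions, and the third cannot contain both. Otherwise
they come from three different wedges, whose angles sum to less than~$360^\circ$
because $|S|\ge4$. In all cases they miss a positive fraction of the directions.
There are finitely many choices for the wedges, so $n$ is bounded in terms of~$S$.

\textbf{(b)}
Let the points be $(\pm1,0)$ and $(0,\pm1)$, and suppose that both diagonal edges
have stretch less than~$\sqrt2$. Then the edge from $(-1,0)$ to $(1,0)$ stays in the
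strip $|y|<1$, and the other one stays in the strip $|x|<1$. So they contain arcs that
traverse the square $[-1,1]^2$ from left to right and from bottom to top. These arcs
cross.

\textbf{(c)}
By the Erd\H os--Szekeres theorem, any $(n-1)^2+1$ points in general position contain
a monotone chain of $n$ points, say an increasing one. Take a straight-line drawing of
the graph with distinct $x$-coordinates. We subtract from the $y$-coordinate a
piecewise linear function of~$x$ that interpolates the vertices. This moves all
vertices to the $x$-axis and keeps the edges $x$-monotone. Similarly to~\cite{KR}, the
map $(x,y)\mapsto(x,x+\varepsilon y)$ then makes all edges bi-monotone. Finally,
increasing piecewise linear reparametrizations of the two axes move the vertices onto
the chain.

For the lower bound, let $m=\lfloor n/3\rfloor\ge2$ and consider the Cartesian product
of a triangle with a path on $m$ vertices, padded with isolated vertices. The product
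is 3-connected, so in each of its drawings at least $m/2$ of the triangles are nested.
A bi-monotone triangle lies in the bounding box of its three vertices, and one of these
vertices is a corner of the box. The boxes of nested triangles are nested. At least
$m/8$ of them have a vertex at the same one of their four corners, and these vertices
form a monotone chain. For every~$k$ there are $k^2$ points in general position without
a monotone chain of more than $k$ points. Hence $N=\Omega(n^2)$. \qed
\end{proof}

\end{document}
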